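\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\NS}{NS}

\title{Polynomial decay of the Jackson constant on the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J(n,d)$ be the smallest number such that every real-valued function $f$ on the $n$-dimensional hypercube is uniformly within $J(n,d)\,s(f)$ of a polynomial of degree at most $d$, where $s(f)$ is the sensitivity of $f$. Ivanisvili, Vershynin and Xie proved that $J(n,(1-\delta)n)$ is bounded away from zero for each fixed $\delta>1/2$. We prove that for all $n\ge1$ and all $\delta\in(0,1]$,
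\[
c\Big(\delta^{23}+\frac1n\Big)\le J(n,(1-\delta)n)\le C\Big(\delta^{2.004}+\frac1n\Big).
\]
Thus the Jackson constant decays polynomially in $\delta$, and faster than the rate $\delta^2+1/n$, which we show to be the exact order for linear methods of approximation. We give applications to approximate degree and to the reverse Bernstein inequality in $L^1$. The lower bound comes from a code of relative distance $c\delta^{23}$ whose indicator function is close in $L^1$ to a polynomial of degree less than $\delta n$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Jackson constant of the hypercube}
We work on $\{-1,1\}^n$ with the uniform probability measure, its norms $\|\cdot\|_r$, and the Hamming distance $\dist$. Write $[n]=\{1,\dots,n\}$. Each function on the hypercube has an expansion
\[
f=\sum_{S\subset[n]}\widehat f(S)W_S,\qquad W_S(x)=\prod_{j\in S}x_j,
\]
and $\deg(f)$ is the largest $|S|$ with $\widehat f(S)\ne0$. We denote the parity function $W_{[n]}$ by $\chi$. Let $x^j$ be the point $x$ with its $j$-th sign changed. The \emph{sensitivity} and the \emph{approximation error} of $f:\{-1,1\}^n\to\R$ are
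\[
s(f)=\max_x\sum_{j=1}^n|f(x)-f(x^j)|,\qquad
E^n_d(f)=\inf_{\deg(g)\le d}\|f-g\|_\infty .
\]
The \emph{Jackson constant} $J(n,d)$ is the least number such that $E^n_d(f)\le J(n,d)\,s(f)$ for all $f$. Throughout, $d\in[0,n)$ is a real number,
\[
\delta=1-d/n,
\]
and $c,C$ are positive absolute constants whose values may change from line to line.

A theorem of Wagner \cite{Wag00} gives $J(n,d)\le1$. Ivanisvili, Vershynin and Xie \cite[Theorem 1 and Corollary 9]{IVX24} proved that
\begin{equation}\label{eq:old}
\inf_n J(n,(1-\delta)n)>0\ \text{ if }\delta>\tfrac12,
\qquad
J(n,d)\le C\min\big\{\delta,\max\{\delta^2,n^{-2/3}\}\big\}.
\end{equation}
Their lower bound uses only the dimension of the space of polynomials. Such an argument cannot go past $d=n/2$, because some subspace of dimension $2^{n-1}$ approximates every $f$ within $s(f)/n$, see \cite[Theorem 5]{IVX24}. They asked what happens for $d\ge n/2$, for instance whether $J(n,3n/4)\to0$, and how $J(n,d)$ decreases as $\delta\to0$.

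\subsection{Approximation by polynomials of arbitrary degree}
Our main result bounds the Jackson constant on both sides by powers of $\delta$, uniformly in $n$ and $d$.

\begin{theorem}[Polynomial decay of the Jackson constant]\label{thm:main}
For all $n\ge1$ and $d\in[0,n)$ we have
\begin{equation}\label{eq:main}
c\Big(\delta^{23}+\frac1n\Big)\le J(n,d)\le C\Big(\delta^{2.004}+\frac1n\Big).
\end{equation}
Moreover, $J(n,d)=\frac{1+o(1)}{2n}$ if $n\to\infty$ and $n-d=o(n^{0.501})$.
\end{theorem}

In particular, the restriction $\delta>1/2$ in \eqref{eq:old} can be dropped. The polynomial rate also gives information when $\delta$ tends to zero with $n$. For example, $J(n,d)=n^{-o(1)}$ if and only if $n-d=n^{1-o(1)}$. The product $nJ(n,d)$ is bounded for $n-d\le n^{0.501}$, and it tends to infinity if $(n-d)/n^{22/23}\to\infty$.

The two exponents in \eqref{eq:main} do not match, and we do not expect either to be optimal. We leave it open whether $\limsup_n J(n,(1-\delta)n)=\delta^{\gamma+o(1)}$ as $\delta\to0$ for some $\gamma$. Theorem~\ref{thm:main} shows that such a $\gamma$ must lie in $[2.004,23]$. This excludes the value $2$ suggested by \eqref{eq:old}.

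The \emph{approximate degree} $\widetilde{\deg}(f)$ is the least $d$ with $E^n_d(f)\le1/3$. The examples in \cite{IVX24} are bounded functions of constant sensitivity and approximate degree at least $0.499n$. The next corollary shows how fast the approximate degree can approach $n$ as the sensitivity grows.

\begin{corollary}[Sensitivity versus approximate degree]\label{cor:adeg}
Let $1\le\sigma\le n/18$. Then
\[
\big(1-C\sigma^{-1/23}\big)n\le\max_f\widetilde{\deg}(f)\le\big(1-c\sigma^{-0.499}\big)n,
\]
where the maximum is over all $f:\{-1,1\}^n\to[-1,1]$ with $s(f)\le\sigma$.
\end{corollary}

\subsection{The reverse Bernstein inequality in the tail space $L^1_{>d}$}
Let $L^1_{>d}$ be the span of the functions $W_S$ with $|S|>d$. Let $\Delta f(x)=\sum_j(f(x)-f(x^j))$, so that $\Delta W_S=2|S|W_S$. Denote by $B(n,d)$ the best constant in
\[
\|u\|_1\le B(n,d)\,\|\Delta u\|_1,\qquad u\in L^1_{>d}.
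\]
The reverse Bernstein inequality would say that $B(n,d)\le C/d$. Mendel and Naor \cite{MN14} showed that this fails for $d$ of order $\log\log n$, and \cite[Corollary 3]{IVX24} shows that it fails for $d=0.499n$. Recently Heilman and Ivanisvili \cite{HI26} disproved its $L^r$ version for all $1\le r<2$. Their examples come from a limiting procedure which does not control $n$ in terms of $d$.

\begin{corollary}[Reverse Bernstein constant above the middle level]\label{cor:bern}
For $n/2\le d<n$ we have
\[
c\Big(\delta^{23}+\frac1n\Big)\le B(n,d)\le C\Big(\delta^{2.004}+\frac1n\Big).
\]
\end{corollary}

\subsection{Approximation by linear operators}
The upper bound in \eqref{eq:old} is proved by convolving $f$ with a polynomial kernel. No linear method can give \eqref{eq:main}. To make this precise, let $J_{\rm lin}(n,d)$ be the least $A$ for which some linear operator $U$, with values in the polynomials of degree at most $d$, satisfies $\|f-Uf\|_\infty\le A\,s(f)$ for all $f$.

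\begin{proposition}[Exact order for linear methods]\label{prop:lin}
For all integers $0\le d<n$ we have
\[
c\Big(\delta^2+\frac1n\Big)\le J_{\rm lin}(n,d)\le C\Big(\delta^2+\frac1n\Big).
\]
\end{proposition}

\subsection{Approximation of Boolean functions and codes in $L^1$}
We now describe the two steps behind the lower bound in Theorem~\ref{thm:main}. Call $(y,y')$ a \emph{$t$-noisy pair} if $y$ is uniform on a hypercube and $y'$ is obtained by changing each sign of $y$ independently with probability $t$. For a function $H$ with values in $\{-1,1\}$, set $\NS_t(H)=\mathbb P\{H(y)\ne H(y')\}$. We call $H$ \emph{balanced} if $\E H=0$.

The first step is to find Boolean functions which react to noise of rate $t$, but are close in $L^1$ to polynomials of degree $t^{-\kappa}$ for some $\kappa<1$.

\begin{proposition}[Approximability of noise-sensitive functions]\label{prop:bool}
There are $\eta>0$ and balanced Boolean functions $H_0,H_1,\dots$ with the following properties.
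\begin{enumerate}
\item[(i)] $\NS_t(H_j)\ge\min\{5000^jt,\eta\}$ for all $t\in[0,1/2]$.
\item[(ii)] For each $k\ge1$, the product of $k$ copies of $(1+H_j)/2$ in disjoint sets of variables is within $e^{-137k}$ in $L^1$ of a polynomial of degree at most $2k\cdot3425^j$.
\end{enumerate}
\end{proposition}

The proof uses an idea of Heilman and Ivanisvili \cite{HI26}: one gains a constant factor in the degree by expanding a trigonometric function in Hermite polynomials of a different variance, and this gain can be iterated. They raise the variance to remove low levels, while we halve it to remove high levels. To obtain a power of $\delta$ we need an iteration whose steps all have the same size, and this is supplied by Lemma~\ref{lem:subst}. That lemma plays the role that robust polynomials \cite{She13} play in uniform approximation. The recursion behind (i) is standard, see \cite{MO03}.

In the second step we use the functions $H_j$ in place of the parity checks in Gallager's random construction of low-density codes \cite{Gal63}.

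\begin{theorem}[Approximability of codes by low-degree polynomials]\label{thm:code}
There is an absolute constant $c_0>0$ such that the following holds for all $n\ge1$ and $\delta\in(0,1]$. There are a nonempty set $K\subset\{-1,1\}^n$, whose pairwise distances exceed $c_0\delta^{23}n$, and a polynomial $p$ of degree less than $\delta n$, such that
\[
\|\one_K-p\|_1\le\tfrac1{40}\|\one_K\|_1 .
\]
\end{theorem}

As in \cite{IVX24}, our poorly approximable function is a signed sum of hat functions centered at the points of a code. Here the signs are given by parity, and $\chi p$ serves as a dual certificate. The use of parity to exchange low and high degrees is classical, see \cite{ABFR94}.

\subsection{The noise operator on low-degree polynomials}
For $z\in\mathbb C$ define $T_zW_S=z^{|S|}W_S$. For $z\in[-1,1]$ this operator is a contraction in every $L^r$. Improving an estimate from \cite{FHKL16}, Eskenazis and Ivanisvili \cite[Theorem 1]{EI20} showed that on polynomials of degree at most $D$ the $L^1$ norm of $T_{1+t}$ is at most the value at $1+t$ of the Chebyshev polynomial of degree $D$. This value is at most $e^{D\sqrt{2t}}$. For $1<r<\infty$ they used complex analysis to obtain a larger power of $t$ in $L^r$, but that power tends to $1/2$ as $r\to1$. By combining their complex-analytic approach with random restrictions, we get an improvement at $r=1$. It yields the upper bound in Theorem~\ref{thm:main}.

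\begin{theorem}[Improving the Chebyshev bound in $L^1$]\label{thm:noise}
If $p$ has degree at most $D$, then
\[
\|T_{1+t}\,p\|_1\le\exp\big(400\,D\,t^{0.501}\big)\|p\|_1\qquad\text{for all }t>0.
\]
\end{theorem}

\section{Proofs}

We first deduce Theorem~\ref{thm:main} from Theorems~\ref{thm:code} and \ref{thm:noise}. Those two theorems are proved in Subsections~\ref{sec:bool}--\ref{sec:noise}, which do not use the earlier subsections.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}
We begin with the lower bound. Since $E^n_d(\chi)=1$ and $s(\chi)=2n$, we have
\begin{equation}\label{eq:parity}
J(n,d)\ge\frac1{2n}.
\end{equation}
Take $K$ and $p$ from Theorem~\ref{thm:code}, put $r=c_0\delta^{23}n/2$, and define
\[
f(x)=\sum_{a\in K}\chi(a)\max\Big\{0,\,1-\frac{\dist(x,a)}r\Big\}.
\]
The summands have disjoint supports, so $|f|\le1$ and $f=\chi$ on $K$. Each summand is $1/r$-Lipschitz. If $x$ and $y$ lie in the supports of two summands with centers $a\ne b$, then
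\[
|f(x)|+|f(y)|=\frac{2r-\dist(x,a)-\dist(y,b)}r\le\frac{\dist(x,y)}r .
\]
Hence $f$ is $1/r$-Lipschitz, and $s(f)\le n/r$.

If $\deg(g)\le d$, then $\deg(gp)<n$, and so $\E\,g\chi p=0$. Therefore
\[
\tfrac{41}{40}\|\one_K\|_1\|f-g\|_\infty\ge\E(f-g)\chi p=\E f\chi p
\ge\|\one_K\|_1-\|\one_K-p\|_1\ge\tfrac{39}{40}\|\one_K\|_1 .
\]
We have found a function with
\begin{equation}\label{eq:example}
|f|\le1,\qquad s(f)\le\frac2{c_0\delta^{23}},\qquad E^n_d(f)\ge\frac{39}{41}.
\end{equation}
Together with \eqref{eq:parity}, this proves the lower bound in \eqref{eq:main}.

We turn to the upper bound. For any $f$, the Hahn--Banach theorem gives $v\in L^1_{>d}$ with $\|v\|_1\le1$ and $E^n_d(f)=\E fv$. Write $v=\Delta u$ with $u\in L^1_{>d}$. Then $\E fv=\E(\Delta f)u\le s(f)\|u\|_1$, which shows that
\begin{equation}\label{eq:dual}
J(n,d)\le B(n,d).
\end{equation}
For every function $u$ and every $t>0$ we have
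\begin{equation}\label{eq:integral}
u-T_{1/(1+t)}u=\frac12\int_0^tT_{1/(1+\tau)}\Delta u\,\frac{d\tau}{1+\tau}
\end{equation}
and $T_{1/(1+t)}u=(1+t)^{-n}\chi\,T_{1+t}(\chi u)$. Both identities are immediate for $u=W_S$. If $u\in L^1_{>d}$, then $\deg(\chi u)<\delta n$, so Theorem~\ref{thm:noise} gives
\begin{equation}\label{eq:decay}
\|T_{1/(1+t)}u\|_1\le(1+t)^{-n}\exp\big(400\,\delta n\,t^{0.501}\big)\|u\|_1 .
\end{equation}
Set
\[
t_*=(1600\,\delta)^{1/0.499}+\frac3n .
\]
Suppose that $t_*\le1$. Then $\log(1+t_*)\ge t_*/2$ and $400\,\delta\,t_*^{0.501}\le t_*/4$. So for $t=t_*$ the factor in \eqref{eq:decay} is at most $e^{-nt_*/4}\le e^{-3/4}<1/2$. Now \eqref{eq:integral} yields $\frac12\|u\|_1\le\frac{t_*}2\|\Delta u\|_1$, that is,
\begin{equation}\label{eq:B}
B(n,d)\le t_*\qquad\text{if }t_*\le1 .
\end{equation}
If $t_*>1$, we use Wagner's bound $J(n,d)\le1$. In both cases
\begin{equation}\label{eq:J}
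J(n,d)\le t_* .
\end{equation}
Since $1/0.499>2.004$, this proves the upper bound in \eqref{eq:main}.

Finally, let $\delta n=o(n^{0.501})$. Fix $A>0$ and take $t=A/n$. The exponential factor in \eqref{eq:decay} is $1+o(1)$ uniformly on $(0,A/n]$. Applying \eqref{eq:decay} to both $u$ and $\Delta u$ in \eqref{eq:integral}, we get
\[
\big(1-e^{-A}-o(1)\big)\|u\|_1\le\frac{1+o(1)}2\,\|\Delta u\|_1\int_0^\infty\frac{d\tau}{(1+\tau)^{n+1}}=\frac{1+o(1)}{2n}\|\Delta u\|_1 .
\]
As $A$ is arbitrary, $\limsup 2nB(n,d)\le1$. The last assertion of the theorem follows from \eqref{eq:parity} and \eqref{eq:dual}. \qed

\subsection{Proof of Corollary~\ref{cor:adeg}}
For the lower bound let $\delta=(2/(c_0\sigma))^{1/23}$. If $\delta>1$, the claim is trivial. Otherwise the function in \eqref{eq:example} has $s(f)\le\sigma$ and $\widetilde{\deg}(f)>(1-\delta)n$. For the upper bound let $\delta=(6\sigma)^{-0.499}/1600$. Then $t_*\le1/(3\sigma)$, so by \eqref{eq:J} we have $E^n_{(1-\delta)n}(f)\le1/3$ whenever $s(f)\le\sigma$. \qed

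\subsection{Proof of Corollary~\ref{cor:bern}}
The lower bound follows from \eqref{eq:dual} and Theorem~\ref{thm:main}. In view of \eqref{eq:B}, the upper bound will follow if $B(n,d)\le C$ for all $d\ge n/2$. For such $d$ and $u\in L^1_{>d}$,
\[
\|T_{1/8}u\|_1\le8^{-n/2}\|u\|_2\le8^{-n/2}2^{n/2}\|u\|_1\le\tfrac12\|u\|_1 .
\]
So \eqref{eq:integral} with $t=7$ gives $B(n,d)\le7$. \qed

\subsection{Proof of Proposition~\ref{prop:lin}}
Put $D=n-d=\delta n$. For the upper bound let $t=32\delta^2+3/n$. If $t>1$, we take $Uf=\E f$, for which Wagner's theorem gives $\|f-Uf\|_\infty\le2s(f)$.

Let $t\le1$. Lagrange interpolation at the points $\rho_i=\cos(i\pi/D)$, $0\le i\le D$, gives numbers $c_i$ with $\sum_ic_i\rho_i^k=(1+t)^k$ for $0\le k\le D$. Their signs alternate, so $\sum_i|c_i|$ is the value at $1+t$ of the Chebyshev polynomial of degree $D$. Thus $\sum_i|c_i|\le e^{D\sqrt{2t}}\le e^{nt/4}$. The Fourier multiplier
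\[
Vf=(1+t)^{-n}\sum_ic_i\,\chi\,T_{\rho_i}(\chi f)
\]
agrees with $T_{1/(1+t)}$ on $L^1_{>d}$, and its norm on $L^\infty$ is at most $e^{-nt/4}<1/2$. Hence
\[
Uf=f-(I-V)^{-1}\big(f-T_{1/(1+t)}f\big)
\]
has degree at most $d$. By \eqref{eq:integral}, $\|f-Uf\|_\infty\le t\|\Delta f\|_\infty\le t\,s(f)$.

For the lower bound, suppose that $\|f-Uf\|_\infty\le(A/n)s(f)$ for all $f$. Averaging over the translations of the hypercube, we may assume that $UW_S=a_SW_S$, where $a_S=0$ for $|S|>d$. Let $o=(1,\dots,1)$ and $f_w(x)=w^{\dist(x,o)}$ for $w\in\mathbb C$. The polynomial
\[
M(w)=Uf_w(o)=\sum_{|S|\le d}a_S\Big(\frac{1+w}2\Big)^{n-|S|}\Big(\frac{1-w}2\Big)^{|S|}
\]
has degree at most $n$ and a zero of order at least $D$ at $-1$. Applying the hypothesis to the functions $\Re(e^{i\alpha}f_w)$, $\alpha\in\R$, we obtain
\[
|1-M(w)|\le A|1-w|\qquad\text{for }|w|\le1 .
\]
Taking $w=-1$ shows that $A\ge1/2$. It remains to prove that $A\ge c\delta^2n$.

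We have $|M|\le1+2A$ on the unit disc. Hence $|M|\le(1+2A)(1+\delta)^n\le(1+2A)e^D$ on the disc $|w+1|\le\delta$. By the Schwarz lemma, $|M|\le(1+2A)e^{-D}$ for $|w+1|\le e^{-2}\delta$. Consider
\[
G(w)=\frac{M(w)}{1+A(1-w)} .
\]
Then $|G|\le2$ on the closed unit disc, and $|G|\le2e^{-D}$ on a boundary arc of length $2e^{-2}\delta$ around $-1$. At $w_0=1-1/(2A)$ we have $|G(w_0)|\ge1/3$, and the Poisson kernel at $w_0$ is at least $1/(4A)$. Since $\log|G|$ is subharmonic,
\[
\log\frac13\le\log2-D\cdot\frac1{4A}\cdot\frac{e^{-2}\delta}\pi .
\]
This gives $A\ge c\,\delta D=c\,\delta^2n$. \qed

\subsection{Proof of Proposition~\ref{prop:bool}}\label{sec:bool}
For $t>0$ and a real-valued function $F$ on a hypercube of any dimension, define
\[
N_t(F)=\inf\Big\{\sum_ie^{t\deg(q_i)}\|q_i\|_1:\ F=\sum_iq_i\Big\}.
\]
Terms of equal degree can be merged, so the infimum is attained. Clearly $N_t$ is a norm, $N_t(F)\ge\|F\|_1$ and $N_t(1)=1$. If $F$ and $G$ depend on disjoint sets of variables, then
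\begin{equation}\label{eq:mult}
N_t(FG)\le N_t(F)N_t(G).
\end{equation}
Take an optimal decomposition of $F$ and a real number $L\ge0$. Let $P$ be the sum of the terms of degree at most $L$. Then
\begin{equation}\label{eq:trunc}
\deg(P)\le L,\qquad\|F-P\|_1\le e^{-tL}N_t(F).
\end{equation}
For $0<\theta<1$ the remaining terms show that $N_{\theta t}(F-P)\le e^{-(1-\theta)tL}N_t(F)$. Also $N_{\theta t}(P)\le e^{\theta tL}\|P\|_1$. Adding these bounds and using \eqref{eq:trunc}, we get
\begin{equation}\label{eq:interp}
N_{\theta t}(F)\le e^{\theta tL}\big(\|F\|_1+2e^{-tL}N_t(F)\big).
\end{equation}

If $h$ is a function on $\{-1,1\}^m$ and $H$ is Boolean, we write $h\circ H$ for the function $h(H(y^{(1)}),\dots,H(y^{(m)}))$ of $m$ disjoint blocks of variables.

\begin{lemma}[Substitution]\label{lem:subst}
Let $H$ be a balanced Boolean function with $N_t(H)\le e^a$. Then for every $h:\{-1,1\}^m\to\R$ and $0<\theta<1$,
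\[
N_{\theta t}(h\circ H)\le\tfrac{17}{16}\,2^{\theta(m+5)}N_{\theta a}(h).
\]
\end{lemma}

\begin{proof}
Let $q:\{-1,1\}^m\to\R$ have degree $\ell$. Since $H$ is balanced, $\|q\circ H\|_1=\|q\|_1$. By \eqref{eq:mult} and the bound $|\widehat q(S)|\le\|q\|_1$,
\[
N_t(q\circ H)\le\sum_S|\widehat q(S)|\,e^{a|S|}\le2^me^{a\ell}\|q\|_1 .
\]
Apply \eqref{eq:interp} with $e^{tL}=2^{m+5}e^{a\ell}$. This gives
\[
N_{\theta t}(q\circ H)\le\tfrac{17}{16}\,2^{\theta(m+5)}e^{\theta a\ell}\|q\|_1 .
\]
Now sum over the terms $q$ of an optimal decomposition for $N_{\theta a}(h)$.
\end{proof}

From now on let $m=10001$ and
\[
h(x)=\sqrt2\,\sin(\pi Z/4),\qquad Z=x_1+\dots+x_m .
\]
Since $Z$ is an odd integer, $h$ takes the values $\pm1$. It is balanced because $h(-x)=-h(x)$.

\begin{lemma}[The building block]\label{lem:block}
We have $N_{0.04}(h)\le2e^{134}$.
\end{lemma}

\begin{proof}
Let $\lambda=\pi^2m/32<3085$. For $\zeta\in\mathbb C$ consider
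\[
h_\zeta=\sqrt2\,\sin(\zeta\pi Z/4)\,e^{\lambda(\zeta^2-1)/2}=\sum_{\ell\ge0}\zeta^\ell q_\ell .
\]
Here $h_1=h$, and $q_\ell$ is a real polynomial in $Z$ of degree at most $\ell$. We have
\[
\E|\sin(\zeta\pi Z/4)|\le\E\cosh(\pi Z\Im\zeta/4)=\cosh^m(\pi\Im\zeta/4)\le e^{\lambda(\Im\zeta)^2}.
\]
Since $\Re(\zeta^2)+2(\Im\zeta)^2=|\zeta|^2$, it follows that
\[
\|h_\zeta\|_1\le\sqrt2\,e^{\lambda(|\zeta|^2-1)/2}.
\]
On the circle $|\zeta|=e^{0.05}$ the exponent is less than $3085\cdot0.05259<162.25$, so $\|h_\zeta\|_1\le e^{162.6}$. Cauchy's estimate gives $\|q_\ell\|_1\le e^{162.6-0.05\ell}$. In particular,
\[
\|q_{3350+k}\|_1\le e^{-4.9-0.05k}\qquad(k\ge1).
\]
The polynomial $Q=\sum_{\ell\le3350}q_\ell=h-\sum_{k\ge1}q_{3350+k}$ therefore has $\|Q\|_1\le1+20e^{-4.9}$. Since $0.04\cdot3350=134$, the decomposition $h=Q+\sum_{k\ge1}q_{3350+k}$ shows that
\[
N_{0.04}(h)\le e^{134}\Big(1+20e^{-4.9}+e^{-4.9}\sum_{k\ge1}e^{-0.01k}\Big)\le e^{134}\big(1+120e^{-4.9}\big)<2e^{134}.\qedhere
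\]
\end{proof}

Define $H_0(x_1)=x_1$ and $H_{j+1}=h\circ H_j$. These are balanced Boolean functions. We claim that
\begin{equation}\label{eq:NH}
N_{t_j}(H_j)\le e^{137},\qquad\text{where }t_j=137\cdot3425^{-j}.
\end{equation}
This is clear for $j=0$. For the induction step use Lemma~\ref{lem:subst} with $a=137$ and $\theta=1/3425$. Then $\theta a=0.04$ and $\theta(m+5)<3$, so Lemma~\ref{lem:block} gives
\[
N_{t_{j+1}}(H_{j+1})\le\tfrac{17}{16}\cdot8\cdot2e^{134}=17e^{134}<e^{137}.
\]
By \eqref{eq:mult} and \eqref{eq:NH}, the product $F$ in part (ii) satisfies $N_{t_j}(F)\le e^{137k}$. So (ii) follows from \eqref{eq:trunc} with $L=2k\cdot3425^j$.

It remains to prove (i). Let
\[
g(t)=\NS_t(h)=\frac12-\frac12\sum_S(1-2t)^{|S|}\,\widehat h(S)^2 .
\]
This is a nondecreasing map of $[0,1/2]$ into itself. Changing the sign of $x_i$ changes $h(x)$ if and only if $Z-x_i$ is divisible by $4$, and this has probability $1/2$. Considering the event that exactly one sign changes, we get $g(t)\ge\frac m2\,t(1-t)^{m-1}$. Since $m/2>5000$ and $g$ is nondecreasing, there is $\eta>0$ such that
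\[
g(t)\ge\min\{5000\,t,\eta\}\qquad\text{for }0\le t\le1/2 .
\]
If $(y,y')$ is a $t$-noisy pair, then $(H_j(y),H_j(y'))$ is an $\NS_t(H_j)$-noisy pair of signs, because $H_j$ is balanced. Hence $\NS_t(H_{j+1})=g(\NS_t(H_j))$. As $\NS_t(H_0)=t$, part (i) follows by induction. \qed

\subsection{Proof of Theorem~\ref{thm:code}}
The code will be defined by random constraints of the form $H_j=1$. The constraints of level $j$ rule out pairs of codewords at distance about $5000^{-j}n$. We may assume that $\eta\le1/5000$ in Proposition~\ref{prop:bool}.

\smallskip
\emph{Step 1: constraints in disjoint variables.} For $j\ge0$ put
\[
k_j=\Big\lfloor\frac{\delta n}{500\cdot3440^j}\Big\rfloor .
\]
Only finitely many $k_j$ are nonzero, and the nonzero ones are distinct. All products over $j$ below run over these indices, and an empty product equals $1$.

Let $F_j$ be the product of $k_j$ copies of $(1+H_j)/2$, where all copies at all levels have disjoint sets of variables. Then $\|F_j\|_1=2^{-k_j}$. Proposition~\ref{prop:bool}(ii) gives a polynomial $P_j$ in the variables of $F_j$ with
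\[
\deg(P_j)\le2k_j\,3425^j,\qquad\|F_j-P_j\|_1\le e^{-136k_j}\|F_j\|_1 .
\]
Set $F=\prod_jF_j$, $P=\prod_jP_j$ and $\mu=\|F\|_1$, and let $M$ be the total number of variables. Expanding the product $P$ and using independence, we get
\begin{equation}\label{eq:FP}
\|F-P\|_1\le\mu\Big(\prod_{k\ge1}(1+e^{-136k})-1\Big)\le0.01\,\mu .
\end{equation}
Moreover,
\[
\deg(P)\le\frac{\delta n}{250}\sum_{j\ge0}\Big(\frac{3425}{3440}\Big)^j=\frac{3440}{3750}\,\delta n<\delta n .
\]

\smallskip
\emph{Step 2: a random substitution.} Choose independent uniform indices $i_1,\dots,i_M\in[n]$ and independent uniform signs $\varepsilon_1,\dots,\varepsilon_M$. For $x\in\{-1,1\}^n$ define
\[
\Phi(x)=(\varepsilon_1x_{i_1},\dots,\varepsilon_Mx_{i_M}),\qquad p(x)=P(\Phi(x)),
\]
and let $K_0=\{x:F(\Phi(x))=1\}$. For every outcome, $\deg(p)<\delta n$ and $\one_{K_0}(x)=F(\Phi(x))$. For each fixed $x$ the point $\Phi(x)$ is uniform. So by \eqref{eq:FP},
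\begin{equation}\label{eq:K0}
\mathbb P\{x\in K_0\}=\mu,\qquad\E_\Phi\|\one_{K_0}-p\|_1\le0.01\,\mu .
\end{equation}
If $\dist(x,x')=w$ and $t=w/n$, then $(\Phi(x),\Phi(x'))$ is a $t$-noisy pair. Since each $H_j$ is balanced,
\begin{equation}\label{eq:pair}
\mathbb P\{x'\in K_0\mid x\in K_0\}=\prod_j\big(1-\NS_t(H_j)\big)^{k_j}.
\end{equation}

\smallskip
\emph{Step 3: most points of $K_0$ are isolated.} Let $\kappa=\log3440/\log5000$. Then
\[
1-\kappa=0.0439\ldots>1/23 .
\]
Let $1\le w\le n/2$ and $t=w/n$. Choose $j\ge0$ with $5000^{-j-1}<t\le5000^{-j}$. Then $\NS_t(H_j)\ge\eta$ by Proposition~\ref{prop:bool}(i). Also $3440^{-j}\ge t^\kappa$, so $k_j\ge w\delta t^{\kappa-1}/500-1$. By \eqref{eq:pair}, given that $x\in K_0$, the expected number of points of $K_0$ at distance $w$ from $x$ is at most
\begin{equation}\label{eq:count}
\binom nw e^{-\eta k_j}\le\exp\Big(w\Big[2+\log\frac1t-\frac{\eta\,\delta}{500}\,t^{\kappa-1}\Big]\Big).
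\end{equation}
Since $1-\kappa>1/23$, we have $7+\log(1/t)\le Ct^{\kappa-1+1/23}$ on $(0,1]$. Hence there is an absolute constant $c_0\in(0,1/2)$ such that the expression in square brackets is at most $-5$ whenever $t\le c_0\delta^{23}$.

Let $K$ be the set of $x\in K_0$ that have no other point of $K_0$ within distance $c_0\delta^{23}n$. Summing \eqref{eq:count} over $1\le w\le c_0\delta^{23}n$, we get
\[
\mathbb P\{x\notin K\mid x\in K_0\}\le\sum_{w\ge1}e^{-5w}<0.01 .
\]
Together with \eqref{eq:K0}, this gives
\[
\E_\Phi\|\one_K-p\|_1\le0.02\,\mu<\frac{0.99\,\mu}{40}\le\frac1{40}\,\E_\Phi\|\one_K\|_1 .
\]
So for some outcome $\|\one_K-p\|_1<\frac1{40}\|\one_K\|_1$. In particular $K$ is then nonempty, and its pairwise distances exceed $c_0\delta^{23}n$ by definition. \qed

\subsection{Proof of Theorem~\ref{thm:noise}}\label{sec:noise}
We use Bonami's hypercontractive inequality \cite{Bon70}, see also \cite[Chapter 9]{OD14}, in the form
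\begin{equation}\label{eq:hyper}
\|T_zg\|_2\le\|g\|_{1+|z|^2}\qquad(|z|\le1).
\end{equation}
It is usually stated for real $g$ and $z\in[0,1]$. The complex case follows, because $\|T_zg\|_2=\|T_{|z|}g\|_2$ and $|T_{|z|}g|\le T_{|z|}|g|$.

Fix $n$ and $D\ge1$; constant polynomials need no proof. Let $X$ be the space of complex-valued polynomials of degree at most $D$, with the $L^1$ norm. For $R\subset[n]$ and $1\le r\le2$ put
\[
\|p\|_{R,r}=\E_{x_{[n]\setminus R}}\big(\E_{x_R}|p(x)|^r\big)^{1/r}.
\]
For $0<t\le1$ put $\|p\|_{t,r}=\E_R\|p\|_{R,r}$, where the random set $R$ contains each index independently with probability $t$. We will bound each of the two nonnegative functions
\[
\phi(z)=\log\|T_z\|_{X\to X}\quad(z\in\mathbb C),\qquad
\psi(t)=\log\sup_{0\ne p\in X}\frac{\|p\|_{t,2}}{\|p\|_1}\quad(0<t\le1)
\]
in terms of the other. The function $\phi$ is continuous and subharmonic, since $T_z$ is a polynomial in $z$.

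Let $\vartheta=2(1-1/r)$. H\"older's inequality, applied first in $x_R$ and then in the remaining variables and $R$, gives
\begin{equation}\label{eq:holder}
\|p\|_{t,r}\le\|p\|_1^{1-\vartheta}\|p\|_{t,2}^{\vartheta}\le e^{\vartheta\psi(t)}\|p\|_1\qquad(p\in X).
\end{equation}
For $0<\sigma<1$ we have $\sigma^{D/2}\|p\|_2\le\|T_{\sqrt\sigma}\,p\|_2\le\|p\|_{1+\sigma}$. By \eqref{eq:holder} with $t=1$, this implies $\frac{1-\sigma}{1+\sigma}\psi(1)\le\frac D2\log\frac1\sigma$. Letting $\sigma\to1$, we recover the well-known bound $\|p\|_2\le e^D\|p\|_1$. Consequently
\begin{equation}\label{eq:crude}
\psi(t)\le D,\qquad\phi(z)\le D+D\log\max\{1,|z|\}.
\end{equation}

\begin{lemma}[Random restrictions]\label{lem:restr}
The following inequalities hold.
\begin{enumerate}
\item[(a)] $\phi(1-t+tz)\le2|z|^2\psi(t)$ for $0<t\le1$ and $|z|\le1$.
\item[(b)] $\psi(t/9)\le\frac15\psi(t)+\phi\big(1+\frac{8t}{9(1-t)}\big)$ for $0<t<1$.
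\end{enumerate}
\end{lemma}

\begin{proof}
Define $T_z^RW_S=z^{|S\cap R|}W_S$. Let $p\in X$, and let $R$ be a random set of density $t$ as above.

(a) We have $T_{1-t+tz}\,p=\E_RT_z^Rp$. By \eqref{eq:hyper} in the variables $x_R$, we have $\|T_z^Rp\|_1\le\|p\|_{R,1+|z|^2}$. Average over $R$ and apply \eqref{eq:holder}, where now $\vartheta\le2|z|^2$.

(b) Form $R'\subset R$ by keeping each element independently with probability $1/9$. Then $R'$ has density $t/9$. Given $R'$, each index outside $R'$ lies outside $R$ independently with probability $\rho=(1-t)/(1-t/9)$. Hence
\[
T_\rho^{[n]\setminus R'}p=\E\big[T_0^{R\setminus R'}p\,\big|\,R'\big].
\]
The operator $T_\rho^{R'}$ is a contraction for the norm $\|\cdot\|_{R',2}$. By the triangle inequality,
\[
\|T_\rho p\|_{t/9,2}\le\E_{R'}\big\|T_\rho^{[n]\setminus R'}p\big\|_{R',2}\le\E_{R,R'}\big\|T_0^{R\setminus R'}p\big\|_{R',2}.
\]
To estimate the right side, fix $R$ and $x_{[n]\setminus R}$, and let $g$ be the resulting restriction of $p$ to $\{-1,1\}^R$. The function $T_0^{R\setminus R'}g$ depends only on $x_{R'}$. The average over $R'$ of its $L^2$ norm is
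\[
\E_{R'}\Big(\sum_{S\subset R'}|\widehat g(S)|^2\Big)^{1/2}\le\Big(\sum_{S\subset R}9^{-|S|}|\widehat g(S)|^2\Big)^{1/2}=\|T_{1/3}g\|_2\le\|g\|_{10/9}.
\]
Averaging over $R$ and $x_{[n]\setminus R}$ and using \eqref{eq:holder}, we obtain
\[
\|T_\rho p\|_{t/9,2}\le\|p\|_{t,10/9}\le e^{\psi(t)/5}\|p\|_1 .
\]
Now replace $p$ by $T_{1/\rho}\,p$ and note that $1/\rho=1+\frac{8t}{9(1-t)}$.
\end{proof}

Let $\beta=0.501$, and set
\[
a=\sup_{0<t\le1}\frac{\psi(t)}{t^\beta},\qquad b=\sup_{t>0}\frac{\phi(1+t)}{t^\beta}.
\]
As $n$ is fixed, both $\psi(t)$ and $\phi(1+t)$ are $O(t)$ as $t\to0$. Together with \eqref{eq:crude}, this shows that $a$ and $b$ are finite. We must prove that $b\le400D$.

For $t\le1/9$ we have $\frac{8t}{9(1-t)}\le t$, so Lemma~\ref{lem:restr}(b) gives $\psi(t/9)\le(a/5+b)t^\beta$. On $[1/81,1]$ we use $\psi\le D$. Thus $a\le\max\{9^\beta(a/5+b),\,81^\beta D\}$. Since $9^\beta<3.01$, it follows that
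\begin{equation}\label{eq:ab}
a\le\max\{8b,\,10D\}.
\end{equation}

Next let $\theta=1/60$, and consider the sector
\[
\Omega=\{w\ne1:\ |\arg(w-1)|<\pi-\theta\}.
\]
Its boundary consists of the points $w=1-t\pm it\tan\theta$ with $t\ge0$. For $t\le1$, Lemma~\ref{lem:restr}(a) gives $\phi(w)\le2a\tan^2\theta\,|w-1|^\beta$. For $t\ge1$, the bound \eqref{eq:crude} gives $\phi(w)\le D+D\log(1+|w-1|)\le2D|w-1|^\beta$. So
\[
\phi(w)\le A|w-1|^\beta\quad\text{on }\partial\Omega,\qquad\text{where }A=\max\{2a\tan^2\theta,\,2D\}.
\]
We have $\pi/2-\beta(\pi-\theta)=0.0052\ldots$, and hence $\cos(\beta(\pi-\theta))>1/200$. Therefore
\[
200\,\Re\big((w-1)^\beta\big)\ge|w-1|^\beta\qquad\text{on }\overline\Omega .
\]
The function $\phi(w)-200A\,\Re((w-1)^\beta)$ is subharmonic in $\Omega$ and nonpositive on $\partial\Omega$. By \eqref{eq:crude} it tends to $-\infty$ at infinity. By the maximum principle it is nonpositive in $\Omega$. Taking $w=1+t$, we get $b\le200A$.

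Finally, $400\tan^2\theta<0.112$. Combining this with \eqref{eq:ab}, we find
\[
b\le\max\{0.112\,a,\,400D\}\le\max\{0.896\,b,\,400D\}.
\]
Since $b$ is finite, $b\le400D$. \qed

\end{document}
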